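\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
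\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Artin--Mumford obstructions on double quadrics]{Artin--Mumford obstructions on nodal double quadrics:\\ a short proof and two corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be the double cover of a smooth quadric threefold branched along a nodal quartic section $B$. We give a short proof of Kuznetsova's result that $2$-torsion in $H^3$ of a resolution of $M$ occurs only in three explicit families, and does occur for their general members. We also reprove the underlying classification of even sets of nodes on $B$, with one additional case. Both the restriction to $2$-torsion and the additional case are necessary. We construct a surface $B$ whose only non-empty even set has $28$ nodes, and a $27$-nodal surface without even sets whose double cover has $3$-torsion.
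\end{abstract}

\maketitle

\section{Introduction}

The torsion of $H^3(X,\ZZ)$ is a stable birational invariant of a smooth complex projective variety $X$, and it vanishes for projective space. Artin and Mumford \cite{AM} found $2$-torsion on a resolution of the double solid branched along a quartic symmetroid. This gave a unirational threefold that is not stably rational. Non-zero torsion in $H^3$ of a resolution is now called an \emph{Artin--Mumford obstruction}.

Endrass \cite{End} related the $2$-torsion of a nodal double solid to the \emph{even sets of nodes} on its branch surface (Definition \ref{def:even}) and settled the case of quartics. Sextics were treated in \cite{IKP,Kuz19}. Even sets go back to Beauville \cite{Bea} and Catanese \cite{Cat}. In $\p^3$ they all come from symmetric maps of vector bundles \cite{CC}, and the same construction is available on a quadric.

Throughout, $Q\subset\p^4$ is a smooth complex quadric with spinor bundle $\Sp$, and $B=\{f=0\}\subset Q$ is a quartic section whose only singularities are nodes. We write $\pi\colon M\to Q$ for the double cover $z^2=f$, and $\tM$ for the blow-up of its nodes.

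\begin{example}[Barth \cite{Bar}]\label{ex:barth}
Let $\delta\in\{0,1\}$ and let $\E$ be a vector bundle of rank $r$ on $Q$ with
\begin{equation}\label{eq:degree}
2c_1(\E)+r(4+\delta)=4.
\end{equation}
For a symmetric map $\Phi\colon\E^\vee(-4-\delta)\to\E$ put $B(\Phi)=\{\det\Phi=0\}$, and let $w(\Phi)$ be the locus where $\Phi$ has corank $2$. Suppose that $(\Sym^2\E)(4+\delta)$ is globally generated and $\Phi$ is general. Then $B(\Phi)$ is a nodal quartic section with singular locus $w(\Phi)$, and this is a $\frac\delta2$-even set with associated sheaf $\Coker\Phi$.
\end{example}

After an example of Przyjalkowski and Shramov \cite{PS}, double quadrics were studied systematically by Kuznetsova \cite{Kuz}. She states a classification of the surfaces $B$ that carry an even set. Her main result, deduced from it, is that three families account for all Artin--Mumford obstructions. Our purpose is to give a simpler proof of both statements. \emph{Neither can be proved exactly as worded in \cite[Section 1]{Kuz}, because each has a counterexample.} The classification needs the additional case (c) below, and the main result must be read as a statement about $2$-torsion. With these two corrections we prove both in full.

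We say that an even set $w$ on $B$ has one of the following \emph{types} if its associated sheaf is the cokernel of a symmetric map $\Phi$ with the indicated bundle $\E$. In that case $B=B(\Phi)$ and $w=w(\Phi)$.
\[
\begin{array}{lll@{\qquad\qquad}lll}
\delta=0&|w|&\E&\delta=1&|w|&\E\\ \hline
\text{(E1)}&16&\OO(-1)^{\oplus2}\oplus\OO(-2)&\text{(O1)}&12&\OO(-1)\oplus\OO(-2)\\
\text{(E2)}&20&\OO(-1)\oplus\Sp(-1)&\text{(O2)}&20&\OO(-2)^{\oplus4}\\
\text{(E3)}&24&\Sp(-1)^{\oplus2}&\text{(O3)}&20&\Sp(-1)
\end{array}
\]

\begin{theorem}\label{thm:main}
Let $w$ be a minimal $\frac\delta2$-even set of nodes on $B$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $w$ has one of the six types above;
\item[(b)] $\delta=0$, $|w|=20$, and $B$ carries another even set, of type \textup{(O1)};
\item[(c)] $\delta=1$ and $|w|=28$.
\end{enumerate}
Thus a surface with a non-empty even set lies in one of the six families, unless all its minimal even sets have $28$ nodes. In each family, a general $B(\Phi)$ is nodal with singular locus $w(\Phi)$.
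\end{theorem}

The proof in \cite{Kuz}, the only earlier one we know, resolves the sheaf $\F$ associated with $w$ by bundles with unknown numbers of summands, and then removes the surplus summands case by case. It uses the theorems of Horrocks type due to Ottaviani and Walter. For $28$ nodes it also uses a projection to $\p^3$ and three successive resolutions.

We need none of this. In four of the six cases we multiply sections of $\F$ and invert the resulting matrix, of size $2$ or $3$. In the other two, a presentation of $\F$ is read off from an exceptional collection and made symmetric by linear algebra. The case of $28$ nodes reduces to one $2\times2$ determinant.

\begin{proposition}\label{prop:28}
\leavevmode
\begin{enumerate}
\item If $B$ has a minimal even set of $28$ nodes, then $\ell^2f=c_{12}^2-c_{11}c_{22}$ on $Q$ for a linear form $\ell\ne0$ and cubic forms $c_{ij}$.
\item There is a surface $B$ with exactly $28$ nodes, and they form a minimal $\frac12$-even set.
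\item There is a surface $B$ with exactly $27$ nodes and no non-empty even set, such that $H^3(\tM,\ZZ)$ has an element of order $3$.
\end{enumerate}
\end{proposition}

Part (2) answers a question raised in \cite{Kuz}. It contradicts the classification stated there, and also the assertion that a minimal set of $28$ nodes is accompanied by a disjoint set of $12$ nodes. (The proof of that assertion, in \cite[Section 5.3]{Kuz}, infers the surjectivity of a linear map from that of a map of which it is a restriction.) Part (3) shows that odd torsion occurs outside the three families; note that \cite[Lemma 1.2]{End}, on which \cite{Kuz} relies, concerns only $2$-torsion. The correct form of the main result is as follows.

\begin{corollary}\label{cor:main}
If $H^3(\tM,\ZZ)$ has an element of order $2$, then $B$ has a minimal even set of type \textup{(E2)}, \textup{(E3)} or \textup{(O2)}. Conversely, for a general surface $B(\Phi)$ in each of these three families, $H^3(\tM,\ZZ)$ has an element of order $2$.
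\end{corollary}

The list of bundles and the reduction to minimal sets are due to \cite{Kuz}, but we use no result of that paper. Inverting a matrix of products is Dixon's classical method \cite{Dix}. Isotropic subspaces of $H^1$ are used in \cite{CC,Kuz}, and pairs of Lagrangian subbundles in \cite{EPW}. The two consequences of minimality in Lemma \ref{lem:F} follow Beauville \cite{Bea}. Split even sets and Lemma \ref{lem:torsion} are adapted from Endrass \cite{End}. Producing torsion by a partial smoothing, as in Section \ref{sec:odd}, is a device known for Calabi--Yau threefolds; see for instance \cite{KKSS}.

Section \ref{sec:prelim} collects the tools and disposes of the types (E1), (O1) and (O3). Sections \ref{sec:even} and \ref{sec:half} treat the remaining sets of fewer than $28$ nodes. Section \ref{sec:28} proves Proposition \ref{prop:28}, and Section \ref{sec:proofs} concludes. The counterexamples in Sections \ref{sec:example} and \ref{sec:odd} are not needed for Theorem \ref{thm:main} or Corollary \ref{cor:main}.

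\section{Preliminaries}\label{sec:prelim}

A \emph{form} is a homogeneous element of the factorial ring $R=\bigoplus R_n$, where $R_n=H^0(Q,\OO(n))$. The hyperplane class and its pull-backs are denoted by $H$. We write $\Sigma$ for the set of nodes of $B$, or equivalently of $M$, and $Q^\circ,B^\circ,M^\circ$ for the complements of $\Sigma$.

\subsection{The spinor bundle}
We identify $Q$ with the Grassmannian of Lagrangian planes in a $4$-dimensional symplectic space $(U,\omega)$. Then $\Sp$ is the tautological bundle, $\det\Sp=\OO(-1)$, $\Sp^\vee=\Sp(1)$ and $T_Q=\Sym^2\Sp^\vee$. There is a self-dual exact sequence
\begin{equation}\label{eq:taut}
0\to\Sp\to U\otimes\OO\to\Sp(1)\to0.
\end{equation}
A non-zero $s\in U=H^0(\Sp(1))$ vanishes on the line $L_s=\{x\mid s\in\Sp_x\}$, and non-proportional vectors give different lines. The line $L_s$ has conormal bundle $\OO\oplus\OO(-1)$ and Koszul resolution
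\begin{equation}\label{eq:koszul}
0\to\OO\xrightarrow{\ s\ }\Sp(1)\to\I_{L_s}(1)\to0.
\end{equation}
We use the following cases of Bott's theorem; see also \cite{Ott}. The twists of $\Sp$ have no $H^1$ or $H^2$. One has $H^0(\Sp)=H^0(\Sp\otimes\Sp)=0$. Finally, $h^1(\Sp\otimes\Sp(n))$ equals $1$ for $n=0$ and $0$ otherwise.

By Kapranov's theorem \cite{Kap}, the sequences
\[
(\OO(-2),\Sp(-1),\OO(-1),\OO)\qquad\text{and}\qquad(\OO(-3),\OO(-2),\Sp(-1),\OO(-1))
\]
are full exceptional collections on $Q$.

\begin{lemma}\label{lem:kap}
Let $(\A_1,\dots,\A_4)$ be one of these collections. Let $\G$ be a torsion sheaf on $Q$ such that $\Ext^\bullet(\A_3,\G)=\Ext^\bullet(\A_4,\G)=0$ and $\Ext^{>0}(\A_2,\G)=0$. Then the evaluation map $\Hom(\A_2,\G)\otimes\A_2\to\G$ is surjective, and its kernel is a direct sum of copies of $\A_1$.
\end{lemma}
\begin{proof}
The cone of this map is right orthogonal to $\A_2,\A_3,\A_4$, so it is a sum of shifts of $\A_1$. Hence the kernel and the cokernel are sums of copies of $\A_1$. The cokernel is a torsion sheaf, so it is zero.
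\end{proof}

\subsection{Even sets of nodes and their sheaves}
Let $\sigma\colon\tB\to B$ be the minimal resolution, with exceptional curves $E_p$. For $w\subset\Sigma$ put $E_w=\sum_{p\in w}E_p$. We have $K_{\tB}=H$, $H^2=8$ and $\chi(\OO_{\tB})=6$, so $\tB$ has Euler number $64$.

\begin{definition}\label{def:even}
A set $w\subset\Sigma$ is \emph{$\frac\delta2$-even} if $\delta H+E_w\in2\Pic(\tB)$. It is \emph{even} if this holds for $\delta=0$ or $1$. A non-empty even set is \emph{minimal} if it has no non-empty proper even subset.
\end{definition}

Let $\C$ be the group of elements of order at most $2$ in $\Cl(B)/\ZZ H$. Each of them is represented by a unique reflexive sheaf $\F$ of rank $1$ whose reflexive square is $\OO_B(-\delta)$ with $\delta\in\{0,1\}$. Since $\Cl(B)=\Pic(\tB)/\langle E_p\rangle$, these are exactly the sheaves
\[
\F=\sigma_*\OO_{\tB}\bigl(-\tfrac12(\delta H+E_w)\bigr)
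\]
with $w$ a $\frac\delta2$-even set. The higher direct images vanish here. The fibre of $\F$ has dimension $2$ at the points of $w$ and dimension $1$ elsewhere on $B$.

Since $Q\setminus B$ is a smooth affine threefold, $H^i(Q,B;\FF_2)=0$ for $i\le2$. So $H^1(B,\FF_2)=0$, and $H\neq0$ in $H^2(B,\FF_2)$. By the Kummer sequence, $w=\varnothing$ forces $\delta=0$ and $\F=\OO_B$. Thus $\C$ is the group of even sets under symmetric difference, and $w$ determines both $\delta$ and the \emph{associated sheaf} $\F$. Every even set is a disjoint union of minimal ones.

We write the pairing $\F\otimes\F\to\OO_B(-\delta)$ as a product. As $B$ is normal, a rational section of $\F(n)$ is regular as soon as its square is. Sections of $\OO_B(n)$ extend to forms, uniquely if $n\le3$.

\begin{lemma}\label{lem:F}
Let $w$ be a $\frac\delta2$-even set.
\begin{enumerate}
\item For a vector bundle $\G$, the spaces $H^i(\F\otimes\G)$ and $H^{2-i}(\F\otimes\G^\vee(1+\delta))$ are dual. If $w\ne\varnothing$, then $H^0(\F(n))=0$ for $n\le0$.
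\item One has $\chi(\F(n))=(2n-\delta)(2n-\delta-2)+6-|w|/4$ and $\chi(\F\otimes\Sp(n))=\chi(\F(n))+\chi(\F(n-1))-4$.
\item If $w$ is minimal, then $H^1(\F)=0$.
\item If $w$ is minimal and $\delta=1$, then $|w|\le31$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first claim is Serre duality for the Cohen--Macaulay sheaf $\F$. A non-zero section of $\F(n)$ with $n\le0$ would have non-zero constant square, so it would trivialize $\F$.

(2) Apply Riemann--Roch on $\tB$. Then tensor \eqref{eq:koszul}, for a general line, by $\F(n-1)$.

(3) For $\delta=1$ this is Kawamata--Viehweg vanishing for $\frac12H+\frac12E_w$. For $\delta=0$ consider the double cover $Y=\operatorname{Spec}(\OO_B\oplus\F)$ of $B$. It is smooth over $w$, and its part $Y'$ over $B'=B\setminus w$ is \'etale. The group $H^1(B',\FF_2)$ consists of the $0$-even subsets of $w$, so it is generated by the class of this cover. Hence the first map in the transfer sequence
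\[
H^1(B',\FF_2)\to H^1(Y',\FF_2)\to H^1(B',\FF_2)
\]
is zero, and $b_1(Y')\le1$. Since $Y$ has at most nodes, $b_1(Y')=b_1(Y)=2h^1(\OO_Y)\ge2h^1(\F)$.

(4) As $H^1(\tB,\FF_2)=H^1(B,\FF_2)=0$, the space $H^2(\tB,\FF_2)$ has dimension $62$. The classes $E_p$ with $p\in w$ span an isotropic subspace of it. They are independent, because a relation would be a $0$-even subset of $w$.
\end{proof}

If $\F=\Coker\Phi$, then part (2) with $n=1$ gives the values of $|w|$ listed in the introduction.

\begin{lemma}\label{lem:lag}
Put $\G=\F\otimes\Sp(1)$ if $\delta=0$, and $\G=\F(1)$ if $\delta=1$. Serre duality defines a non-degenerate form $\kappa$ on $V=H^1(\G)$, symmetric for $\delta=0$ and skew for $\delta=1$. The subspace
\[
P=\Ker\bigl(V\otimes U\to H^1(\G\otimes\Sp(1))\bigr)
\]
equals its own orthogonal with respect to $\kappa\otimes\omega$.
\end{lemma}
\begin{proof}
The pairing $\G\otimes\G\to\OO_B(1)$ is skew for $\delta=0$ and symmetric for $\delta=1$, and the cup product on $H^1$ reverses the sign. By \eqref{eq:taut}, $P$ is the image of $H^1(\G\otimes\Sp)\to V\otimes U$. Up to sign, this is the transpose of the map defining $P$.
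\end{proof}

The letters $V,\kappa,P$ keep this meaning for the rest of the paper.

\subsection{Symmetric determinantal representations}
For a map $\varphi\colon\E\to\F$ let $\varphi^2$ be the induced quadratic form on $\E|_B$. The obstruction to extending it to a quadratic form $\Psi\colon\Sym^2\E\to\OO(-\delta)$ on $Q$ lies in $H^1(Q,(\Sym^2\E^\vee)(-4-\delta))$.

\begin{lemma}\label{lem:dixon}
Let $\E$ be a vector bundle of rank $r\ge2$ on $Q$ with a quadratic form $\Psi\colon\Sym^2\E\to\OO(-\delta)$.
\begin{enumerate}
\item Suppose that \eqref{eq:degree} holds, that $\Psi|_B=\varphi^2$ with $\varphi\ne0$, and that $\det\Psi\ne0$. Then $\Phi=f\Psi^{-1}$ is regular and $\F\cong\Coker\Phi$.
\item If $\Psi$ has generic rank $1$, then $\Psi=g\lambda^2$ for some $\lambda\colon\E\to\OO(-k)$ and $g\in R_{2k-\delta}$. If moreover $\Psi|_B=\varphi^2$, then $\varphi=t\lambda$ with $t\in H^0(\F(k))$.
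\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $\Psi$ has rank $1$ at the generic point of $B$, its $j\times j$ minors are divisible by $f^{j-1}$. By \eqref{eq:degree}, $\det\Psi$ has degree $4(r-1)$, so it is a constant multiple of $f^{r-1}$. Therefore $\Phi$ is regular, and up to constants $\det\Phi=f$ and $\Psi=\adj\Phi$.

From $\Psi\Phi=f$ we get $\varphi\Phi=0$. At a smooth point of $B$ the map $\Phi$ has corank $1$, so $\Psi\ne0$ there and $\varphi$ is surjective. Thus $\Coker\Phi\to\F$ is an isomorphism over $B^\circ$. Both sheaves are Cohen--Macaulay, so it is an isomorphism.

(2) The saturation of the image of $\Psi$ in $\E^\vee(-\delta)$ is a line bundle. This gives $\Psi=g\lambda^2$ with $\lambda$ vanishing in codimension at least $2$. If $\Psi|_B=\varphi^2$, then $\varphi=t\lambda$ for a rational section $t$, which is regular because $t^2=g$.
\end{proof}

\begin{lemma}\label{lem:rank2}
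Let $w$ be a non-empty $\frac\delta2$-even set.
\begin{enumerate}
\item If $\delta=1$ and $H^0(\F(1))\ne0$, then $w$ has type \textup{(O1)}. In particular, if a linear form cuts out a divisor $2C$ on $B$, then $\OO_B(C)(-1)$ is associated with a set of type \textup{(O1)}.
\item If $\delta=0$ and $h^0(\F(1))\ge2$, then $\F=\Coker\Phi$ with $\E=\OO(-1)^{\oplus2}$, and $w$ has type \textup{(E1)}.
\item If $\delta=1$, $H^0(\F(1))=0$ and $\Hom(\Sp(-1),\F)\ne0$, then $w$ has type \textup{(O3)}.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $0\ne t\in H^0(\F(1))$ and $\ell=t^2\in R_1$. The quadric surface $\{\ell=0\}\subset Q$ is normal with torsion-free class group, and $f$ cuts out $2\dv(t)$ on it. So $\dv(t)$ is cut out on it by a quadric, and $f=g^2-\ell c$ with $g\in R_2$, $c\in R_3$. The section $g/t$ of $\F(2)$ has square $c$, so it is regular. Apply Lemma \ref{lem:dixon}(1) to $\varphi=(t,g/t)$ and $\Psi=\left(\begin{smallmatrix}\ell&g\\g&c\end{smallmatrix}\right)$.

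(2), (3) Let $\varphi\colon\OO(-1)^{\oplus2}\to\F$ be given by two independent sections, or let $\varphi\colon\Sp(-1)\to\F$ be non-zero, respectively. The obstruction group vanishes, so $\varphi^2$ extends to some $\Psi$. Suppose that $\det\Psi=0$, and write $\varphi=t\lambda$ as in Lemma \ref{lem:dixon}(2). Then $\lambda\ne0$ gives $k\le1$, and $t\ne0$ gives $k\ge1$. But $k=1$ contradicts the independence of the sections in (2), and the vanishing of $H^0(\F(1))$ in (3). So Lemma \ref{lem:dixon}(1) applies. In (2), adding the identity of $\OO(-2)$ to $\Phi$ gives the bundle listed under (E1).
\end{proof}

\subsection{Torsion and defect}
View $B$ as the ramification divisor in $M$. We call an even set \emph{split} if its sheaf lies in the image of the restriction map
\[
\Cl(M)=\Pic(M^\circ)\to\Pic(B^\circ)=\Cl(B).
\]
Let $\iota$ be the covering involution. For $D\in\Cl(M)$ we have $D+\iota^*D\in\ZZ H$, hence $2D|_B\in\ZZ H$. So the split sets form a subgroup of $\C$, which is a quotient of $\Cl(M)/(2\Cl(M)+\ZZ H)$.

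\begin{lemma}\label{lem:split}
An even set $w$ is split in each of the following cases:
\begin{enumerate}
\item $\F=\Coker\Phi$ for a symmetric map $\Phi$ with $\rk\E=2$;
\item there are a non-zero $t\in H^0(\F(k))$ and a form $g$ with $g|_B=t^2$, such that on every component of $\{g=0\}\subset Q$ the form $f$ is the square of a rational section of $\OO(2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Here $\E^\vee(-4-\delta)\cong\E(-2)$, and $\Phi$ becomes a traceless map $\E(-2)\to\E$. After scaling, $\Phi^2=f$. Letting $z$ act by $\Phi$ makes $\E$ a reflexive sheaf of rank $1$ on $M$. Its restriction to $\{z=0\}$ is $\F$.

(2) The preimage in $M$ of each component consists of two conjugate divisors. So $\pi^*\dv(g)=D+\iota^*D$ for some $D$. Restricting to $B^\circ$ gives $2\dv(t)=2D|_B$ as divisors.
\end{proof}

\begin{lemma}\label{lem:torsion}
One has $H^2(M^\circ,\ZZ)=\Cl(M)$, and the groups $H^3(M^\circ,\ZZ)$ and $H^3(\tM,\ZZ)$ have the same torsion. Moreover,
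\[
\dim_{\FF_2}H^3(\tM,\ZZ)[2]=\dim_{\FF_2}\C+1-\rk\Cl(M).
\]
This number is zero if every even set is split.
\end{lemma}
\begin{proof}
Since $H^{>0}(\OO_{\tM})=0$, we have $H^2(\tM,\ZZ)=\Pic(\tM)$. The exceptional quadrics have $H^1=0$ and torsion-free $H^2$. The Gysin sequence now gives the first sentence.

Use coefficients $\FF_2$, and note that $H^i(Q^\circ)=H^i(Q)$ for $i\le3$. The sheaf $\pi_*\FF_2/\FF_2$ is the extension by zero of the constant sheaf on $Q\setminus B$, and $H^1(Q^\circ,B^\circ)=0$. Hence $H^1(M^\circ)=0$, and there are exact sequences
\begin{gather*}
0\to\FF_2H\to H^2(M^\circ)\to H^2(Q^\circ,B^\circ)\to0,\\
0\to H^1(B^\circ)\to H^2(Q^\circ,B^\circ)\to\FF_2H\to H^2(B^\circ).
\end{gather*}
By the Kummer sequence, $H^1(B^\circ)$ is the group of $0$-even sets, and $H$ vanishes in $H^2(B^\circ)$ exactly when a $\frac12$-even set exists. So $\dim H^2(M^\circ)=1+\dim\C$. As $H^1(M^\circ)=0$, the group $\Cl(M)$ has no $2$-torsion, and the formula follows from the universal coefficient theorem. Finally, $H\notin2\Cl(M)$ by the first sequence, so the group of split sets has dimension at most $\rk\Cl(M)-1$.
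\end{proof}

The \emph{defect} of a finite set $w\subset Q$ is $d(w)=h^1(Q,\I_w(3))$. It vanishes exactly when $w$ imposes independent conditions on cubic forms. The next two published results are used only to show that torsion exists.

\begin{theorem}[Cynk \cite{Cyn}, extending Clemens \cite{Cle}]\label{thm:cynk}
If $d(\Sigma)=0$, then $\rk\Cl(M)=1$.
\end{theorem}

\begin{theorem}[J\'ozefiak {\cite[Theorem 3.1]{Joz}}]\label{thm:joz}
Let $\E$ satisfy \eqref{eq:degree}, and suppose that the ideal $\I$ of submaximal minors of a symmetric map $\Phi\colon\E^\vee(-4-\delta)\to\E$ has codimension $3$. Then there is an exact sequence
\[
0\to(\Lambda^2\E^\vee)(-5-\delta)\to\mathfrak{sl}(\E)(-1)\to(\Sym^2\E)(3+\delta)\to\I(3)\to0.
\]
\end{theorem}

\section{Minimal $0$-even sets}\label{sec:even}

Let $w$ be a minimal $0$-even set. By Lemma \ref{lem:F}, the sheaf $\F(1)$ has no higher cohomology and
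\[
h^0(\F(1))=6-|w|/4.
\]
If this number is at least $2$, then $w$ has type (E1) by Lemma \ref{lem:rank2}. Otherwise $|w|=20$ or $24$. In both cases we use the exact sequence
\begin{equation}\label{eq:partial}
H^0(\F(1))\otimes U\to H^0(\F\otimes\Sp(2))\xrightarrow{\ \partial\ }V\to0
\end{equation}
obtained from \eqref{eq:taut}. Its middle term is $\Hom(\Sp(-1),\F)$.

\begin{proposition}\label{prop:E2}
If $|w|=20$, then either $w$ has type \textup{(E2)}, or $w$ is split and $B$ carries a set of type \textup{(O1)}.
\end{proposition}
\begin{proof}
We have $\dim V\ge-\chi(\F\otimes\Sp(1))=2$. Choose $\varphi_1,\varphi_2\colon\Sp(-1)\to\F$ such that $\partial\varphi_1$ and $\partial\varphi_2$ are independent isotropic vectors for $\kappa$.

First we check that $\varphi_i^2$ extends to $Q$. The map $\partial$ is the product with the extension class of \eqref{eq:taut}, which is defined on $Q$. Hence $\kappa(\partial\varphi,\partial\varphi)=\mu(\varphi^2)$, where
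\[
\mu\colon H^0(B,(\Sym^2\Sp)(4))\to H^2(B,\OO_B(1))=\CC
\]
is the product with a class in $\Ext^2_Q((\Sym^2\Sp)(4),\OO(1))$. Since $H^2(Q,\OO(1))=0$, the sections that extend to $Q$ lie in $\Ker\mu$. They form a subspace of codimension at most $h^1(\Sym^2\Sp)=1$, and $\mu\ne0$ because $\kappa\ne0$. So they are all of $\Ker\mu$.

Let $t$ span $H^0(\F(1))$ and put $q=t^2\in R_2$. Extend $\varphi_i^2$ to $\psi_i$, and extend $t\varphi_i$ to $\tau_i\in H^0(Q,\Sp(3))$. Then
\[
\tau_i^2-q\psi_i=fA_i
\]
for a quadratic form $A_i\colon\Sym^2\Sp\to\OO$. The form $\Psi_i=\left(\begin{smallmatrix}q&\tau_i\\\tau_i&\psi_i\end{smallmatrix}\right)$ on $\OO(-1)\oplus\Sp(-1)$ extends $(t,\varphi_i)^2$, and $q\det\Psi_i=f^2\det A_i$. If $\det A_i\ne0$ for some $i$, then $w$ has type (E2) by Lemma \ref{lem:dixon}(1).

Otherwise Lemma \ref{lem:dixon}(2) gives $A_i=s_i^2$ with $s_i\in U$, since only $k=0$ is possible. Thus
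\[
\tau_i^2=fs_i^2\quad\text{on}\quad T=\{q=0\}\subset Q.
\]
The surface $T$ is reduced, for if $q=\ell^2$ then $t/\ell$ is a section of $\F$. The restrictions of $\tau_1,\tau_2$ to $T$ are linearly independent over $\CC$. Indeed, if a combination of $\tau_1,\tau_2$ lies in $qU$, the same combination of $\varphi_1,\varphi_2$ lies in $tU=\Ker\partial$. In particular $s_i\ne0$, so $s_i$ vanishes only on a line. Hence $f$ is a square on every component of $T$, and $w$ is split by Lemma \ref{lem:split}(2).

Suppose that $T$ is irreducible. After changing the sign of $s_2$ if necessary, $\tau_i=gs_i$ on $T$ for a single rational section $g$ of $\OO_T(2)$ with $g^2=f$. So $s_1,s_2$ are independent, and $g$ is regular outside the finite set $L_{s_1}\cap L_{s_2}$. As $T$ is a complete intersection, $g$ extends to a form, and $f=g^2-qq'$ with $q'\in R_2$. The section $g/t$ of $\F(1)$ has square $q'$, so it is regular and thus a multiple of $t$. Then $g\in\CC q$ and $q$ divides $f$, which is absurd.

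So $q$ has a linear factor $\ell$. Since $f$ is a square on $\{\ell=0\}$, the cycle $B\cap\{\ell=0\}$ is divisible by $2$. Lemma \ref{lem:rank2}(1) gives a set of type (O1).
\end{proof}

\begin{proposition}\label{prop:E3}
If $|w|=24$, then $w$ has type \textup{(E3)}.
\end{proposition}
\begin{proof}
\emph{Step 1: a presentation of $\F$.} The sheaves $\F$ and $\F(1)$ have no cohomology. By \eqref{eq:taut} and duality, $\F\otimes\Sp(1)$ has only $H^1$, and so $\dim V=4$. It follows that $\F\otimes\Sp(2)$ has only $H^0$, which we identify with $V$ by $\partial$. Lemma \ref{lem:kap} gives an exact sequence
\[
0\to P'\otimes\OO\to V\otimes\Sp(1)\to\F(2)\to0,
\]
where $P'\subset V\otimes U$ has dimension $8$.

We claim that $P'=P$. If $\sum\varphi_j\otimes s_j\in P'$, then $\sum\varphi_j\wedge s_j=0$ in $H^0(\F(2))$. So $\sum\varphi_j\otimes s_j=\sum s_j\otimes\varphi_j$ as sections of $\F(1)\otimes\Sp(1)\otimes\Sp(1)$. Apply the connecting map of \eqref{eq:taut} in the first spinor factor. It kills the right-hand side, since the $s_j$ come from $U$. Hence $\sum\partial\varphi_j\otimes s_j\in P$. Both spaces have dimension $8$, which proves the claim. Therefore
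\begin{equation}\label{eq:two}
\F(2)=(V\otimes U\otimes\OO)\big/(P\otimes\OO+V\otimes\Sp),
\end{equation}
where $P\otimes\OO$ and $V\otimes\Sp$ are Lagrangian subbundles for the symplectic form $\kappa\otimes\omega$.

\emph{Step 2: there is an isotropic plane $W\subset V$ with $P\cap(W\otimes U)=0$.} Write $(V,\kappa)$ as a tensor product $V_1\otimes V_2$ of symplectic planes, and consider the isotropic planes $W_v=v\otimes V_2$. Suppose that none of them works. For $v$ in a small disc in $\p(V_1)$, choose non-zero vectors $v\otimes n(v)\in P$ depending continuously on $v$. Since $P$ is isotropic, $n(v)$ and $n(v')$ are orthogonal in $V_2\otimes U$ for $v\ne v'$. By continuity, $n(v)$ is isotropic. Writing $n(v)=e_1\otimes s_1+e_2\otimes s_2$ in a basis of $V_2$, this says that $\omega(s_1,s_2)=0$. So $s_1,s_2\in\Sp_x$ for some $x=x(v)\in Q$. Thus the space
\[
K=P\cap(V\otimes\Sp_x)
\]
contains the non-zero vector $u=v\otimes n(v)$ of $W_v\otimes\Sp_x$.

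Near $x$, write the two Lagrangian subbundles as graphs of symmetric forms on $V\otimes\Sp_x$, using a common Lagrangian complement. By \eqref{eq:two}, the determinant of their difference is a local equation of $B$. This difference has kernel $K$ at $x$. Its derivative along $\xi\in T_xQ=\Sym^2\Sp_x^\vee$ is $\pm\kappa\otimes\xi$. So the equation has order at least $k=\dim K$ at $x$, and its term of degree $k$ is proportional to $\det\bigl((\kappa\otimes\xi)|_K\bigr)$.

But $(\kappa\otimes\xi)(u,u)=0$ for all $\xi$, because $W_v$ is isotropic. If $k\ge2$, the quadratic part of the equation therefore has rank at most $1$, which is impossible on a nodal surface. So $K=\CC u$, and $x$ is a singular point of $B$. Different planes $W_v$ meet only in zero, so the points $x(v)$ are all different. This contradicts the finiteness of $\Sigma$.

\emph{Step 3.} Choose an isotropic complement $W'$ to $W$. Then $P$ is the graph of a symmetric map $\theta\colon W'\otimes U\to W\otimes U=(W'\otimes U)^\vee$. By \eqref{eq:two}, $\F(2)$ is the cokernel of the composition
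\[
W'\otimes\Sp\to W'\otimes U\otimes\OO\xrightarrow{\ \theta\ }W\otimes U\otimes\OO\to W\otimes\Sp(1).
\]
This map is symmetric, so $w$ has type (E3).
\end{proof}

\section{Minimal $\frac12$-even sets with fewer than $28$ nodes}\label{sec:half}

Let $w$ be a minimal $\frac12$-even set. If $H^0(\F(1))\ne0$, it has type (O1) by Lemma \ref{lem:rank2}. Assume that $H^0(\F(1))=0$. By Lemma \ref{lem:F}, the sheaf $\F(1)$ has only $H^1$, the sheaf $\F(2)$ has only $H^0$, and
\begin{equation}\label{eq:dims}
\dim V=|w|/4-5,\qquad h^0(\F(2))=9-|w|/4.
\end{equation}
The space $V$ is symplectic and $|w|\le31$. Hence $|w|=20$ or $28$.

\begin{proposition}\label{prop:O2}
If $|w|=20$, then $w$ has type \textup{(O2)} or \textup{(O3)}.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:rank2}(3) we may assume that $H^0(\F\otimes\Sp(2))=0$. The space $H^2(\F\otimes\Sp(2))$ is dual to $H^0(\F\otimes\Sp(1))\subset H^0(\F(1))\otimes U=0$, and $\chi(\F\otimes\Sp(2))=0$. So neither $\F\otimes\Sp(2)$ nor $\F(1)$ has cohomology. Lemma \ref{lem:kap} gives an exact sequence
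\[
0\to\OO(-3)^{\oplus4}\xrightarrow{\ \Phi\ }\OO(-2)^{\oplus4}\xrightarrow{(t_1,\dots,t_4)}\F\to0.
\]
On $B$, the $i$-th row of $\adj\Phi$ factors through an element $t_i'\in\Hom(\F,\OO_B(1))=H^0(\F(2))$. Thus $\adj\Phi|_B=(t_i't_j)$. The entries of $\adj\Phi$ are cubic forms, so they are determined by their restrictions to $B$. In particular the $t_i'$ are independent, and after a change of basis in $\OO(-3)^{\oplus4}$ we have $t_i'=t_i$. Then $\adj\Phi$ is symmetric, and so is $\Phi$.
\end{proof}

\section{Minimal $\frac12$-even sets with $28$ nodes}\label{sec:28}

\subsection{The equation of $B$}
The following statement contains Proposition \ref{prop:28}(1).

\begin{proposition}\label{prop:split28}
Let $w$ be a minimal even set of $28$ nodes. Then $\ell^2f=c_{12}^2-c_{11}c_{22}$ with $0\ne\ell\in R_1$ and $c_{ij}\in R_3$, and $w$ is split.
\end{proposition}
\begin{proof}
By Sections \ref{sec:even} and \ref{sec:half}, we have $\delta=1$ and $H^0(\F(1))=0$. By \eqref{eq:dims}, $\dim V=2$ and $H^0(\F(2))$ has a basis $t_1,t_2$. Put $c_{ij}=t_it_j\in R_3$. Then
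\[
c_{12}^2-c_{11}c_{22}=fq
\]
for a form $q\in R_2$, which up to a constant does not depend on the basis. If $q=0$, then Lemma \ref{lem:dixon}(2) gives $(t_1,t_2)=t\lambda$. Here necessarily $k=2$, so $t_1,t_2$ are proportional. Hence $q\ne0$. We show that $q$ is a square by finding infinitely many lines along which it vanishes twice.

\emph{Step 1: for infinitely many $[s]\in\p(U)$ there is a non-zero vector $v\otimes s\in P$.} The space $\p(P)\cong\p^3$ and the Segre fourfold $\p(V)\times\p(U)$ meet in $\p^7$. Both lie on the smooth six-dimensional quadric defined by $\kappa\otimes\omega$, so their intersection has positive dimension. This proves the claim unless $V\otimes s\subset P$ for some $s\ne0$. In that case $P\subset V\otimes s^\perp$. Isotropic vectors of $V\otimes(s^\perp/\CC s)$ are decomposable, so $P$ contains a non-zero $v\otimes s'$ with $s'\notin\CC s$. It then contains $v\otimes(s'+as)$ for all $a\in\CC$.

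\emph{Step 2: $q$ is a square.} Let $0\ne v\otimes s\in P$ and $L=L_s$. The surface $B$ is of general type, so it contains finitely many lines, and we may assume $L\not\subset B$. As $\F$ is Cohen--Macaulay, \eqref{eq:koszul} gives an exact sequence
\[
0\to\F(1)\xrightarrow{\ s\ }\F\otimes\Sp(2)\to\I_L\cdot\F(2)\to0.
\]
The class $v\in H^1(\F(1))$ is killed by $s$, so it comes from a non-zero section of $\I_L\cdot\F(2)$. Take this section as $t_1$. Then $c_{12}\in\I_L+(f)$ and $c_{11}\in\I_L^2+(f)$ locally on $Q$.

The restrictions of the cubics $c_{11},c_{12}$ to $L$ are divisible by the non-zero quartic $f|_L$, so they vanish. If locally $c_{11}=a+fb$ with $a\in\I_L^2$, it follows that $b\in\I_L$. So the class of $c_{11}$ in $(\I_L/\I_L^2)(3)=\OO_L(3)\oplus\OO_L(2)$ is again divisible by $f|_L$, and it vanishes too. Thus $fq\in\I_L^2$, and the surface $\{q=0\}\subset Q$ is singular along $L$. By Step 1 this surface is non-reduced, that is, $q=\ell^2$.

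\emph{Step 3: $w$ is split.} Suppose that $c_{ij}=\ell c'_{ij}$ for all $i,j$. Then $f=(c'_{12})^2-c'_{11}c'_{22}$, so $c'_{11}$ and $c'_{22}$ have no common zero on $B^\circ$. Since $t_i^2=\ell c'_{ii}$, the form $\ell$ cuts out a divisor $2C$ on $B$, and $t_1,t_2$ vanish on $C$. By Lemma \ref{lem:rank2}(1), $\OO_B(C)(-1)$ is associated with a set $w'$ of $12$ nodes. The symmetric difference $w''$ of $w$ and $w'$ is non-empty and $0$-even, with sheaf $\F(1)(-C)$. It has $16$ nodes by Lemma \ref{lem:rank2}(2). As $12+16=28$, we get $w=w'\sqcup w''$, contrary to minimality.

So we can choose $t_1$ such that $\ell$ does not divide $c_{11}$. Then $f=(c_{12}/\ell)^2$ on every component of $\{c_{11}=0\}$, and Lemma \ref{lem:split}(2) applies.
\end{proof}

\subsection{A surface with $28$ nodes}\label{sec:example}
Put $y=x_1^2-x_0x_2$ and $Q=\{x_3x_4=y\}$. The cubics
\[
a_{11}=2x_0^3,\qquad a_{12}=x_1^3-3x_0x_1x_2,\qquad a_{22}=2x_2^3
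\]
have no common zero in $\p^2$ and satisfy $a_{12}^2-a_{11}a_{22}=y^2(x_1^2-4x_0x_2)$. Choose general linear forms $l_{11},l_{12},l_{22}$ in $x_0,\dots,x_3$, and put $c_{ij}=a_{ij}+x_3^2l_{ij}$. On $Q$ we have $c_{12}^2-c_{11}c_{22}=x_3^2f$, where
\begin{equation}\label{eq:f}
f=x_4^2(x_1^2-4x_0x_2)+(2a_{12}l_{12}-a_{11}l_{22}-a_{22}l_{11})+x_3^2(l_{12}^2-l_{11}l_{22}).
\end{equation}

\begin{lemma}\label{lem:example}
The surface $B$ defined by \eqref{eq:f} is nodal. Its nodes are $p_0=(0:0:0:0:1)$ and $27$ points $p_1,\dots,p_{27}$ with $x_3\ne0$. The set $\Sigma$ is $\frac12$-even, and $d(\Sigma\setminus\{p_0\})=0$.
\end{lemma}
\begin{proof}
The chart $x_3=1$ of $Q$ is $\CC^3$ with coordinates $x_0,x_1,x_2$. There $(c_{11},c_{12},c_{22})$ is a finite map $\CC^3\to\CC^3$ of degree $27$, and $B$ is the preimage of a quadratic cone. Changing the coefficients of $x_3$ in the $l_{ij}$ translates this map. By generic smoothness it is transversal to the vertex and to the smooth part of the cone. So $B$ has $27$ nodes in this chart and no other singularities.

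On the cone $\{x_3=0\}$ put $(x_0,x_1,x_2)=(u^2,uv,v^2)$. Then $f$ restricts to $-3u^2v^2x_4^2+b(u,v)$, where $b$ is a general binary octic. This curve is smooth outside the vertex $p_0$, so $B$ is smooth at these points. In the chart $x_4=1$ we have $x_3=y$, so $f=x_1^2-4x_0x_2$ up to terms of order at least $4$. Thus $p_0$ is a node, and the initial forms of the $c_{ij}$ there are the $a_{ij}$.

The common zeros of the $c_{ij}$ on $Q$ are exactly the $28$ nodes. By the local descriptions above, the $c_{ij}$ generate the line bundle of class $3H-3E_{p_0}-\sum_{i\ge1}E_{p_i}$ on $\tB$. They map $\tB$ to a smooth conic, so this class is divisible by $2$. Hence $\Sigma$ is $\frac12$-even.

The functions on $\{p_1,\dots,p_{27}\}$ form the algebra $\CC[x_0,x_1,x_2]/(c_{ij})$. For the filtration by degree, its associated graded algebra is a quotient of $A=\CC[x_0,x_1,x_2]/(a_{ij})$. The latter is spanned by the monomials with all exponents at most $2$. In the chart $x_3=1$, the space $R_3$ is spanned by the products of $y^j$ with polynomials of degree at most $3-j$. So it suffices to check that $A_4=yA_2$, $A_5=y^2A_1$ and $A_6=\CC y^3$. Put $m=x_0x_2$. In $A$ we have $x_0^3=x_2^3=0$ and $x_1^3=3mx_1$. Hence, for $i=0,2$,
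\begin{gather*}
yx_i^2=x_1^2x_i^2,\qquad yx_1x_i=2mx_1x_i,\qquad yx_1^2=2mx_1^2,\qquad ym=mx_1^2-m^2,\\
y^2x_i=mx_1^2x_i,\qquad y^2x_1=4m^2x_1,\qquad y^3=3m^2x_1^2.
\end{gather*}
These elements span $A_4$, $A_5$ and $A_6$.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{prop:28}(2)}]
Suppose that the set $\Sigma$ of Lemma \ref{lem:example} is not minimal. By Sections \ref{sec:even} and \ref{sec:half}, minimal sets have $12$, $16$, $20$, $24$ or $28$ nodes. So $\Sigma$ is a disjoint union of sets of $12$ and $16$ nodes, as in Lemma \ref{lem:rank2}(1),(2). These are complete intersections in $Q$ of degrees $(1,2,3)$ and $(2,2,2)$. By the Koszul complex, each has defect $h^3(Q,\OO(-3))=1$. But one of them lies in $\Sigma\setminus\{p_0\}$, which imposes independent conditions on cubic forms. This is a contradiction.
\end{proof}

\subsection{A double quadric with $3$-torsion}\label{sec:odd}

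\begin{proof}[Proof of Proposition \textup{\ref{prop:28}(3)}]
Let $B$ be given by \eqref{eq:f}. By Lemma \ref{lem:example}, evaluation at the nodes maps $x_3R_3+\CC x_4^4$ onto $\CC^{28}$. Evaluation is the differential of the map that sends a quartic near $f$ to its critical values near the nodes. So there is a small deformation $B_\varepsilon$ that smooths $p_0$ and keeps the other $27$ nodes. These still have defect zero, so the double cover $M_\varepsilon$ has $\rk\Cl(M_\varepsilon)=1$ by Theorem \ref{thm:cynk}.

By simultaneous resolution \cite{Ati}, there is a diffeomorphism $\tB_\varepsilon\cong\tB$ preserving the classes $H$ and $E_{p_1},\dots,E_{p_{27}}$. Evenness can be tested in $H^2(\tB,\FF_2)$, and $\Sigma$ is minimal. Hence $B_\varepsilon$ has no non-empty even set.

On $M$ we have $(c_{12}-x_3z)(c_{12}+x_3z)=c_{11}c_{22}$. This gives a map to a smooth quadric surface,
\[
\rho=(c_{11}:c_{12}-x_3z:c_{12}+x_3z:c_{22})\colon M^\circ\to\p^1\times\p^1.
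\]
At $p_i$ with $i\ge1$, the three functions $c_{11},c_{12},c_{22}$ are local coordinates on $Q$. So $\rho$ extends to the exceptional quadric over $p_i$ and is an isomorphism on it. At $p_0$ put $\alpha=(x_1-z)/2$ and $\beta=(x_1+z)/2$. The tangent cone of $M$ is $\alpha\beta=x_0x_2$, and on it $a_{12}=\alpha^3+\beta^3$ and $yz=\beta^3-\alpha^3$. So $\rho$ extends to the exceptional quadric over $p_0$ as
\[
(x_0:\alpha:\beta:x_2)\mapsto(x_0^3:\alpha^3:\beta^3:x_2^3),
\]
which has degree $3$ on each factor.

The link of a node of $M$ is a circle bundle over the exceptional quadric, and its second cohomology group is $\ZZ^2/\ZZ(1,1)\cong\ZZ$. Therefore $\eta=c_1(\rho^*\OO(1,0))$ restricts to $\pm3$ on the link of $p_0$ and to $\pm1$ on the other links.

The manifold $M_\varepsilon^\circ$ is obtained from $M^\circ$ by replacing a punctured neighbourhood of $p_0$ with the Milnor fibre. By the Mayer--Vietoris sequence, $\eta$ modulo $3$ glues with the zero class on the Milnor fibre. This gives a class in $H^2(M_\varepsilon^\circ,\FF_3)$ that is non-zero on the link of $p_1$. On the other hand, $H^2(M_\varepsilon^\circ,\ZZ)=\Cl(M_\varepsilon)$ is spanned by $H$ over $\mathbb Q$, so every integral class vanishes on that link. Our class thus has no integral lift, and its Bockstein image in $H^3(M_\varepsilon^\circ,\ZZ)$ has order $3$. Lemma \ref{lem:torsion} finishes the proof.
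\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
If $\delta=0$, then by Section \ref{sec:even} either $w$ has type (E1), (E2) or (E3), or we are in case (b). If $\delta=1$, then by Section \ref{sec:half} either $w$ has type (O1), (O2) or (O3), or we are in case (c). For each of the six bundles, $\E(2)$ is globally generated, hence so is $(\Sym^2\E)(4+\delta)$. The last assertion therefore follows from Example \ref{ex:barth}.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{cor:main}}]
Suppose that $H^3(\tM,\ZZ)$ has an element of order $2$. By Lemma \ref{lem:torsion}, some even set is not split. Minimal sets generate $\C$, so some minimal set $w$ is not split. The sets covered by Lemma \ref{lem:rank2} are split by Lemma \ref{lem:split}(1). So are those in the second alternative of Proposition \ref{prop:E2}, and those of Proposition \ref{prop:split28}. The only remaining possibilities for $w$ are (E2), (E3) and (O2).

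Conversely, let $B=B(\Phi)$ be general in one of these families. Then $\Sigma=w(\Phi)$ is a non-empty even set. By Lemma \ref{lem:torsion} and Theorem \ref{thm:cynk}, it suffices to show that $d(\Sigma)=0$. Near a node, $\Phi$ is the sum of an invertible block and a symmetric $2\times2$ block whose entries are local coordinates. So its submaximal minors generate $\I_\Sigma$. By Theorem \ref{thm:joz}, we need the vanishing of
\[
H^1\bigl((\Sym^2\E)(3+\delta)\bigr),\qquad H^2\bigl(\mathfrak{sl}(\E)(-1)\bigr),\qquad H^3\bigl((\Lambda^2\E^\vee)(-5-\delta)\bigr).
\]
For (O2), the three bundles are sums of copies of $\OO$, $\OO(-1)$ and $\OO(-2)$ respectively. For (E2) and (E3), they are sums of direct summands of, respectively,
\[
\OO(1),\ \Sp(1),\ \Sp\otimes\Sp(1);\qquad\OO(-1),\ \Sp(-1),\ \Sp,\ \Sp\otimes\Sp;\qquad\Sp(-2),\ \Sp\otimes\Sp(-1).
\]
The required groups vanish by Serre duality and the cohomology of $\Sp$ and $\Sp\otimes\Sp$ recalled in Section \ref{sec:prelim}.
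\end{proof}

\end{document}
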